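# Absence of Twisted Superfluidity in Interacting Bose Mixtures at Any Temperature and Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury and Mueller found no twisted superfluid in a numerical mean-field study of bosons on a honeycomb lattice, and suggested that quantum fluctuations might produce one. Later studies of extended Hubbard models predicted that they do. We prove that the phase is absent from the full continuum many-body problem. The result holds for any lattice, dimension, temperature and number of species, with bounded, superstable, integrably decaying pair interactions of any strength. Every state that minimizes the free energy per volume in the thermodynamic limit has, on spatial average, real and nonnegative local density matrices. Time reversal is therefore not spontaneously broken, and the momentum distribution is inversion symmetric even in a single shot.

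## I. Introduction

### A. Background

In a twisted superfluid the phase of the condensate varies within the unit cell, so time reversal is spontaneously broken. Soltan-Panahi *et al.* [1] reported this state in a two-component $^{87}$Rb gas in a spin-dependent honeycomb lattice. Their evidence was an imbalance between the time-of-flight peaks at opposite reciprocal lattice vectors $\pm\mathbf b$, measured by

$$
OP=\frac{|n(\mathbf b)-n(-\mathbf b)|}{n(\mathbf b)+n(-\mathbf b)} .\tag{1}
$$

Choudhury and Mueller [2] minimized the Gross-Pitaevskii energy numerically and found a locally stable untwisted state throughout their parameter range. They proposed that fluctuations might stabilize a twist by favoring counterflow over single-particle hopping.

We show that this cannot happen. A twist costs a free energy proportional to the volume, with all bands and all quantum and thermal fluctuations included.

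### B. Evidence For and Against a Twisted Superfluid

Cao *et al.* [3] saw no twist in correlated simulations of finite lattices. Jürgensen, Sengstock and Lühmann [4] did find twisted phases in a cluster mean-field treatment of extended Hubbard models, and such a phase was also reported in one dimension [5]. Weinberg *et al.* [6] then showed that collisions during the expansion can account for the signal of Ref. [1]. Relying on Ref. [4], they still expected a true twisted superfluid at larger scattering lengths.

Feynman's no-node theorem [7] is often quoted as forbidding broken time reversal [8]. As Ref. [4] points out, it concerns the exact ground state of a finite system, while symmetry breaking involves states that become degenerate with it as the system grows. Positivity alone does not even exclude a twist in single shots. If $\phi$ is a generic nodeless twisted orbital, then $3|\phi|^{\otimes N}+\phi^{\otimes N}+\bar\phi^{\otimes N}$ is strictly positive, yet at large $N$ its twisted branches have probability $2/11$.

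Other general results do not settle the question either. Simon's diamagnetic inequality [9] controls currents, but the twisted state proposed in Ref. [2] has no net bond current. Golan, Smith and Ringel [10] exclude spontaneous chirality for sign-free Hamiltonians within a class of gapped topological phases.

Our starting idea is that of Simon and of Vafa and Witten [11]: a perturbation that only attaches phases to positive path weights cannot lower the free energy. It does not apply to general perturbations [12]. In particular, a field coupled to the numerator of Eq. (1) makes world lines jump, and so creates new paths. Our main task is to show that these paths contribute nothing at first order, uniformly in the volume.

## II. The Model

We set $\hbar=k_B=1$. Let $\Lambda$ be a $d$-dimensional rectangular torus with all sides at least 1. It holds $N_\sigma$ bosons of each of finitely many species, with $N=\sum_\sigma N_\sigma\le A|\Lambda|$ for a constant $A$. The Hamiltonian is

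$$
H=-\sum_i\frac{\nabla_i^2}{2m_{\sigma_i}}+U(X),\qquad
U(X)=\sum_iV_{\sigma_i}(x_i)+\sum_{i<j}v_{\sigma_i\sigma_j}(x_i-x_j).\tag{2}
$$

The potentials are real, and $v_{\sigma\sigma'}(x)=v_{\sigma'\sigma}(-x)$. Let $Q_r(X)$ count the ordered pairs $(i,j)$, including $i=j$, with $|x_i-x_j|<r$. We assume the following, for positive constants $\alpha,a,r_0$.

**(A1) Boundedness and decay.** $|V_\sigma|\le A$ and $|v_{\sigma\sigma'}(x)|\le A\,u(|x|)$, where $u(r)=(1+r)^{-\alpha}$ and $\int_\Lambda u(|x|)\,dx\le A$.

**(A2) Superstability** [13]. $U(X)\ge a\,Q_{r_0}(X)-AN$.

No parameter needs to be small. The honeycomb and transverse potentials of Ref. [2] are allowed at every depth. The contact couplings used there stand for short-range potentials with given scattering lengths. Repulsive soft spheres realize any positive scattering lengths and satisfy both assumptions. Subject to (A2), we also allow attraction, van der Waals tails, and $r^{-3}$ tails in a planar geometry.

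For a density matrix $\Gamma$ of finite energy, write $\langle\cdot\rangle$ for its expectation and $S(\Gamma)$ for its entropy. Its free energy is $F[\Gamma]=\langle H\rangle-TS(\Gamma)$, and $F_0$ is the minimum of $F$. We consider all states with

$$
F[\Gamma]\le F_0+\varepsilon|\Lambda| .\tag{3}
$$

An *equilibrium sequence* is a sequence of such states with $|\Lambda|\to\infty$ and $\varepsilon\to0$, in which each side of $\Lambda$ is fixed or diverges. This includes states selected by an infinitesimal symmetry-breaking field. Indeed, if $\|O\|\le|\Lambda|$, a Gibbs or ground state of $H+hO$ satisfies Eq. (3) with $\varepsilon=2|h|$.

Fix any $\ell\ge1$, and let $B_z=B(z,\ell)$ be the open ball about $z$. The state inside it, $\rho_z$, has one block for each list $\mathbf n=(n_\sigma)$ of particle numbers:

$$
\rho_z^{(\mathbf n)}(X,Y)=\prod_\sigma\binom{N_\sigma}{n_\sigma}\int_{(\Lambda\setminus B_z)^{N-|\mathbf n|}}\Gamma(X,X';Y,X')\,dX' ,\qquad X,Y\in B_z^{|\mathbf n|}.
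$$

Let $\gamma_\sigma(x,y)$ be the one-body density matrix, with trace $N_\sigma$, and let $\gamma_{\sigma,z}$ be its restriction to $B_z\times B_z$. Time reversal conjugates these kernels. We measure the twist of a kernel $k$ by its distance from the nonnegative kernels,

$$
D(k)=\|k-(\operatorname{Re}k)_+\|_{L^2}.\tag{4}
$$

The positive part is taken pointwise. For $\rho_z$, the squared norm is summed over blocks.

Throughout, $0\le T\le T_0$, with $T_0$ arbitrary. Positive constants $c,C,C_0,C_1$ depend only on $d$, the list of masses, $A,a,\alpha,r_0,T_0$ and $\ell$. The values of $c$ and $C$ may change from line to line.

## III. Method

### A. Elementary Bounds

Divide $\Lambda$ into boxes of diameter less than $r_0$, and apply $nn'\le(n^2+n'^2)/2$ to their occupations. For each fixed $r$ this gives

$$
Q_r\le C\,Q_{r_0}\le C\,(U+AN).\tag{5}
$$

For $\beta\ge1/(2T_0)$, comparison with the grand canonical sum at fugacity $1/2$ bounds the ideal gas partition function:

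$$
Z_{\rm id}(\beta)\le2^N\prod_{\sigma,p}\left(1-\tfrac12e^{-\beta p^2/2m_\sigma}\right)^{-1}\le e^{C|\Lambda|}.\tag{6}
$$

Since $U\ge-AN$, we have $F_0\ge-C|\Lambda|$ up to temperature $2T_0$. The constant wavefunction gives $F_0\le C|\Lambda|$. The variational principle at temperature $2T$ gives $\langle H\rangle\le2F[\Gamma]-F_0(2T)$. Hence, for $\varepsilon\le1$,

$$
\langle H-U\rangle\le C|\Lambda|,\qquad\int_\Lambda\langle n_z^2\rangle\,dz\le C|\Lambda|,\tag{7}
$$

where $n_z$ is the number of particles in $B_z$.

### B. Test Operators

A *test operator* $K_z$ with cutoff $M$ acts only on the particles in $B_z$ and keeps them there. It is specified by Hermitian blocks $K^{(\mathbf n)}$ on $L^2(B_z^{|\mathbf n|})$ that commute with permutations of like particles. The kernels may contain delta functions, that is, they are complex measures. We require:

1. $K^{(\mathbf n)}=0$ unless $1\le|\mathbf n|\le M$.
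2. $\operatorname{Re}K^{(\mathbf n)}(X,Y)\le0$.
3. The operator $|K_z|$, defined by taking the modulus of the kernel, has norm at most 1.

Condition 3 implies $\|K_z\|\le1$. By condition 2, a positive value of $\langle K_z\rangle$ signals a twist.

Let $\mathcal C$ be a maximal set of points at mutual distances at least $2\ell+4$. Then $c|\Lambda|\le|\mathcal C|\le C|\Lambda|$. Choose a test operator at each $z\in\mathcal C$. These operators commute.

Suppose $T=1/\beta>0$. Cut imaginary time into $P=\lceil2\beta T_0\rceil\ge2$ slabs of thickness $\tau=\beta/P$, so that $1/(3T_0)\le\tau\le1/(2T_0)$. For $0<\lambda\le1/2$ define

$$
G=e^{-\tau H/2},\qquad \mathcal T=G\prod_{z\in\mathcal C}(1+\lambda K_z)\,G,\qquad Z=\operatorname{Tr}e^{-\beta H}.
$$

Traces and Schatten norms $\|\cdot\|_P$ are taken on the bosonic subspace.

The generalized Golden-Thompson inequality [14] states that $\|e^{-\tau H+Y}\|_P\le\|Ge^YG\|_P$ for bounded self-adjoint $Y$. The Gibbs variational principle for $H-Y/\tau$ gives $\langle Y\rangle\le\tau F[\Gamma]+\ln\|e^{-\tau H+Y}\|_P$. Take $Y=\sum_z\ln(1+\lambda K_z)$ and use $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. Then

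$$
\lambda\sum_{z\in\mathcal C}\langle K_z\rangle\le\lambda^2|\mathcal C|+\tau\varepsilon|\Lambda|+\frac1P\ln\frac{\operatorname{Tr}\mathcal T^P}{Z}.\tag{8}
$$

We must show that the last term is much smaller than $\lambda|\Lambda|$. This requires two lemmas.

### C. Cancellation at First Order

**Lemma 1.** Let $\mathcal G$ be a finite set. For each $z\in\mathcal G$, let $\mu_z$ be a probability measure and $\nu_z$ a complex measure in a variable $\xi_z$. Assume that $\operatorname{Re}\nu_z\le0$ and that $\nu_z$ has total variation at most $R$. Let $\Phi=\sum_{\{z,z'\}}\Phi_{zz'}(\xi_z,\xi_{z'})$ be a sum of real pair terms, with $\sum_{z'\ne z}\sup|\Phi_{zz'}|\le0.01$ for every $z$. Put

$$
\Xi(\lambda)=\int e^{-\Phi}\prod_z(d\mu_z+\lambda\,d\nu_z).
$$

Then $|\Xi(\lambda)|\le\Xi(0)\,e^{6\lambda^2R^2|\mathcal G|}$ for $0\le\lambda\le1/(2R)$.

*Proof.* We first exclude complex zeros, by an induction of a standard type [15]. Let $\lambda$ be complex with $|\lambda|\le1/(2R)$, and put $\eta_z=\mu_z+\lambda\nu_z$. For any complex function $g$ with $|g|\le0.05$,

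$$
\Big|\int e^g\,d\eta_z\Big|\ge\tfrac12-\tfrac32(e^{0.05}-1)>0.42,\qquad\int|e^g|\,d|\eta_z|<1.58 .\tag{9}
$$

For $E\subset\mathcal G$, call real fields $h_z(\xi_z)$, $z\in E$, admissible if $\sup|h_z|\le\sum_{z'\notin E}\sup|\Phi_{zz'}|$. Consider the measure $\exp(-\Phi_E-\sum_{z\in E} h_z)\prod_{z\in E}\eta_z$, where $\Phi_E$ keeps only the pairs inside $E$. We claim that its total mass $\Xi_E(h)$ is nonzero, and that each normalized one-variable marginal has total variation at most 4.

The claim is trivial for empty $E$. Otherwise, pick any $z\in E$ and fix $\xi_z$. For $0\le s\le1$, the fields $h_{z'}+s\,\Phi_{zz'}(\xi_z,\cdot)$ are admissible for $E\setminus\{z\}$. By induction,

$$
\Big|\frac{d}{ds}\ln\Xi_{E\setminus\{z\}}\Big|\le4\sum_{z'\neq z}\sup|\Phi_{zz'}|\le0.04 .
$$

Including $h_z$, the marginal at $z$ is thus a nonzero constant times $e^{g_z}\eta_z$, with $|g_z|\le0.05$. Equation (9) completes the induction.

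Taking $E=\mathcal G$, the function

$$
\psi(\lambda)=\frac{\Xi'(\lambda)}{\Xi(\lambda)}=\sum_z\frac{\int e^{g_z}d\nu_z}{\int e^{g_z}d\eta_z}
$$

is analytic in the disk and bounded by $3R|\mathcal G|$. The Schwarz lemma gives $|\psi(\lambda)-\psi(0)|\le12R^2|\mathcal G||\lambda|$. Also $\operatorname{Re}\psi(0)\le0$, because $\operatorname{Re}\nu_z\le0$ and all other factors in $\Xi'(0)$ are positive. Integrating $\operatorname{Re}\psi$ from 0 to $\lambda$ proves the lemma. ∎

### D. Rarity of Bad Regions

We use the Feynman-Kac representation [16]. The kernel of $e^{-sH}$ is the integral of $e^{-\int U}$ over labelled Brownian paths. A bosonic trace closes these paths and averages over permutations of like particles, with positive weights.

The Voronoi cell of $z\in\mathcal C$ contains $B(z,\ell+2)$ and lies in $B(z,2\ell+4)$. Let $N_z$ be the number of particles in this cell, and put

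$$
W_z=\sum_{z'\in\mathcal C}u(|z-z'|)\,N_{z'} .
$$

By (A1), particles in the cells of $z$ and $z'$ interact with strength at most $Cu(|z-z'|)$, and $\sum_{z'}u(|z-z'|)\le C$. The terms of $U$ involving a given particle in cell $z$ therefore have moduli summing to at most $A+CW_z$. The Cauchy-Schwarz inequality and Eq. (5) give

$$
\sum_zW_z^2\le C\sum_zN_z^2\le C\,(U+AN).\tag{10}
$$

Split the paths in a slab into two halves $\omega^\pm(s)$, $0\le s\le\tau/2$, both running outward from the middle time. Fix $0<t\le\min(1,\tau/2)$. A half $\omega$ is *quiet* at $z$ if both of the following hold:

(i) Every particle starting in $B_z$ stays in $B(z,\ell+2)$ up to time $t$, and is in $B(z,\ell+1)$ at time $t$.

(ii) $\int_0^tW_z(\omega(s))\,ds\le1$.

Let $\chi_z(\omega)$ be 0 if $\omega$ is quiet at $z$, and 1 otherwise. Let $\mathcal N$ be the sum of $\chi_z(\omega^+)$ over all slabs and all $z\in\mathcal C$. Write $\mathbb E$ for the average in the normalized path measure of $Z$.

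**Lemma 2.** $\mathbb E\,e^{\theta\mathcal N}\le e^{C\theta tP|\Lambda|}$ for $0\le\theta\le c/t$.

*Proof.* Call a particle *fast* in a slab if its forward half path reaches distance 1 from its starting point by time $t$. A failure of (i) requires a fast particle starting in $B_z$, and these balls are disjoint. A failure of (ii) implies $t\int_0^tW_z^2\,ds>1$. Let $\mathcal N_f$ count fast particles over all slabs. For small $c$, Eq. (10) and $U+AN\ge0$ give

$$
\frac ct\,\mathcal N\le\frac ct\,\mathcal N_f+\int_0^\beta(U+AN)\,ds .\tag{11}
$$

Let $p_\tau(x,y)$ be the free heat kernel in $\mathbb R^d$. We claim that the fast paths crossing a slab from $x$ to $y$ have total weight at most $Ce^{-c'/t}p_{2\tau}(x,y)$, for a constant $c'>0$.

If $|x-y|>\tau/(2t)$, this follows from $p_\tau=2^{d/2}e^{-m|x-y|^2/4\tau}p_{2\tau}$. Otherwise the straight line from $x$ to $y$ advances by at most $1/2$ in time $t$. A fast path then requires the centered Brownian bridge to move by $1/2$ within that time. By the reflection principle this has probability at most $Ce^{-c'/t}$, which proves the claim. Summing over periodic images extends it to the torus.

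Choose $c\le c'$. Even with a factor $e^{c/t}$ on fast paths, each free one-particle slab kernel is at most $Cp_{2\tau}$. The last term of Eq. (11) cancels the weight $e^{-\int U}$, so

$$
Z\,\mathbb E\,e^{c\mathcal N/t}\le e^{\beta AN}C^{NP}Z_{\rm id}(2\beta).
$$

Now use Eq. (6), $Z\ge e^{-C\beta|\Lambda|}$ and $\beta\le CP$ to get $\mathbb E\,e^{c\mathcal N/t}\le e^{CP|\Lambda|}$. Jensen's inequality, $\mathbb E\,e^{\theta\mathcal N}\le(\mathbb E\,e^{c\mathcal N/t})^{\theta t/c}$, finishes the proof. ∎

## IV. Results

**Theorem.** Assume (A1), (A2) and $0\le T\le T_0$. Every state satisfying Eq. (3) with $0<\varepsilon\le1/2$ obeys

$$
\frac1{|\Lambda|}\int_\Lambda\Big[D(\rho_z)+\sum_\sigma D(\gamma_{\sigma,z})\Big]dz\le\frac{C}{[\ln(1/\varepsilon)]^{1/5}} .\tag{12}
$$

The constant is independent of $\Lambda$, the particle numbers, $T$ and $\Gamma$.

### A. Global Thermodynamic Stability

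The theorem rests on the following estimate.

**Proposition.** For test operators with cutoff $M\ge1$, for $0<t\le c/M^2$, and for any state satisfying Eq. (3),

$$
\frac1{|\Lambda|}\sum_{z\in\mathcal C}\langle K_z\rangle\le C\left(\sqrt t+\varepsilon\,e^{C_1M/t}\right).\tag{13}
$$

*Proof.* First let $T>0$. Expand

$$
\mathcal T=\sum_{S\subset\mathcal C}\lambda^{|S|}\,GK_SG,\qquad K_S=\prod_{z\in S}K_z .
$$

Each term has a kernel given by an integral over $(\omega^-,\omega^+)$. The two halves join continuously, except that particles may jump inside $B_z$ for $z\in S$. The set $I_z$ of labels starting in $B_z$ is the same for both halves.

*Step 1: Conditioning.* Let $\mathcal G$ be the set of $z$ at which both halves are quiet and $1\le|I_z|\le M$. For $z\in\mathcal G$, let $\xi_z$ denote the path pieces $\omega_i^\pm(s)$ with $i\in I_z$ and $0\le s<t$.

Fix the sets $I_z$, $\mathcal G$ and $S\setminus\mathcal G$. Fix also all path data other than the $\xi_z$, including their endpoints at $s=t$. The only remaining restriction on $\xi_z$ is that its pieces start in $B_z$ and stay in $B(z,\ell+2)$. To see this, note that such pieces never leave the Voronoi cell of $z$. Varying them changes no $W_{z'}$, and does not affect condition (i) at any other point. So $\mathcal G$ is unchanged.

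Let $\Phi_{zz'}$ be the part of the action $\int U\,ds$ that couples $\xi_z$ to $\xi_{z'}$. Then

$$
\sum_{z'\neq z}\sup|\Phi_{zz'}|\le CtM^2\le0.01,
$$

provided $c$ is small. The part of the action that depends on $\xi_z$ and on no other $\xi_{z'}$ has the form $s_z^-+s_z^+$, with one term for each half. By (ii), $|s_z^\pm|\le CM$.

*Step 2: Comparing paths with and without a jump.* For $X\in B_z^{I_z}$, let $w^\pm(X)$ be the integral of $e^{-s_z^\pm}$ over the allowed pieces from $X$ to the fixed endpoints.

For one particle, the allowed pieces have Wiener weight at most $Ct^{-d/2}$. They also have weight at least $e^{-C/t}$. Indeed, both endpoints can be lifted to a Euclidean ball of radius $\ell+1$ about $z$. For small $t$, a bridge between them stays within distance 1 of the straight segment with probability at least $1/2$. Hence

$$
e^{-CM/t}\le w^\pm(X)\le e^{CM/t}.\tag{14}
$$

Let $\mu_z$ be the measure on $\xi_z$, weighted by $e^{-s_z^--s_z^+}$, in which the halves join continuously. Let $\nu_z$ be the corresponding measure in which they are joined by $K_z$. Divide both by the mass of $\mu_z$, which is the inner product $(w^-,w^+)$. Then $\mu_z$ is a probability measure and $\operatorname{Re}\nu_z\le0$. By Eq. (14), the total variation of $\nu_z$ is at most

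$$
\frac{(w^-,|K_z|w^+)}{(w^-,w^+)}\le\frac{\|w^-\|_2\|w^+\|_2}{(w^-,w^+)}\le R:=e^{C_0M/t},
$$

where we may take $C_0\ge1$. Set $\lambda=R^{-3}$, which is less than $1/(2R)$.

Summing over $S\cap\mathcal G$ and integrating over the $\xi_z$ now gives the function $\Xi(\lambda)$ of Lemma 1, times a weight depending only on the fixed data. Apply the lemma, take the modulus of that weight, and sum and integrate over the fixed data.

The factor $\Xi(0)$ restores exactly the paths with $S\cap\mathcal G=\emptyset$. In a nonzero term of this kind, every $z\in S$ has $\chi_z(\omega^-)+\chi_z(\omega^+)\ge1$. Define $G_S$ by inserting $\prod_{z\in S}\chi_z$ into the path integral for $G(X,Y)$, where $X$ is the configuration at the middle time. We obtain the pointwise bound

$$
|\mathcal T(X,Y)|\le e^{6\lambda^2R^2|\mathcal C|}\,\mathcal T'(X,Y),\qquad
\mathcal T'=\sum_{S\cap S'=\emptyset}\lambda^{|S|+|S'|}\,G_S^\dagger\,|K_{S\cup S'}|\,G_{S'} .
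$$

Bosonic traces have positive weights, so

$$
(\operatorname{Tr}\mathcal T^P)^{1/P}\le e^{6\lambda^2R^2|\mathcal C|}\,\|\mathcal T'\|_P .\tag{15}
$$

*Step 3: Removing the remaining jumps.* We apply Cauchy-Schwarz across the middle time, in the spirit of chessboard estimates [17]. If $\|Y_j\|\le1$, Hölder's inequality for block operators gives

$$
\Big\|\sum_jL_j^\dagger Y_jL_j'\Big\|_P\le\Big\|\sum_jL_j^\dagger L_j\Big\|_P^{1/2}\,\Big\|\sum_jL_j'^\dagger L_j'\Big\|_P^{1/2}.
$$

Put $\theta=\lambda/\sqrt t$ and $\theta'=\lambda\sqrt t$. For $j=(S,S')$ take

$$
L_j=\theta^{|S|/2}\theta'^{|S'|/2}G_S,\qquad Y_j=|K_{S\cup S'}|,\qquad L'_j=\theta'^{|S|/2}\theta^{|S'|/2}G_{S'} .
$$

Summing over the index weighted by $\theta'$ in each factor yields

$$
\|\mathcal T'\|_P\le(1+\theta')^{|\mathcal C|}\,\Big\|\sum_S\theta^{|S|}G_S^\dagger G_S\Big\|_P .
$$

The last operator is positive. Its kernel is the ordinary slab path integral, without jumps, with the extra factor

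$$
\prod_z\big[1+\theta\chi_z(\omega^-)\chi_z(\omega^+)\big]\le e^{\theta\sum_z\chi_z(\omega^+)} .
$$

The trace of its $P$th power is therefore at most $Z\,\mathbb E\,e^{\theta\mathcal N}$. Since $\theta t\le\sqrt t$ is small, Lemma 2 applies and gives

$$
\|\mathcal T'\|_P\le Z^{1/P}e^{C\lambda\sqrt t\,|\Lambda|}.\tag{16}
$$

*Step 4: Conclusion.* Insert Eqs. (15) and (16) into Eq. (8) and divide by $\lambda|\Lambda|$. The right side is at most $C(\lambda R^2+\sqrt t+\varepsilon/\lambda)$. Since $\lambda R^2=1/R\le\sqrt t$, this is Eq. (13) with $C_1=3C_0$.

For $T=0$, keep $\Lambda$ and $\Gamma$ fixed and apply the result at a temperature $T'>0$. The excess free energy is at most $\langle H\rangle-F_0(T')$, which tends to $\langle H\rangle-F_0(0)$ as $T'\to0$. The constants do not depend on $T'$. ∎

*Proof of the Theorem.* Let $\kappa$ be a Hermitian kernel and $k=\kappa-(\operatorname{Re}\kappa)_+$. Then $k$ is Hermitian, $\operatorname{Re}k\le0$, and $|k|\le|\kappa|$ pointwise. Moreover $\operatorname{Tr}\kappa k=\|k\|_2^2$, because $\operatorname{Re}k$ vanishes wherever $\operatorname{Re}\kappa>0$ and $\operatorname{Im}k$ is antisymmetric.

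For $\kappa=\rho_z$, let $K_z$ be $k$ restricted to $|\mathbf n|\le M$ and normalized in $L^2$. The omitted blocks have $L^2$ norm at most $\operatorname{Prob}(n_z>M)$.

For $\kappa=\gamma_{\sigma,z}$, let $K_z$ be the sum of $k/(M\|k\|_2)$ over the particles of species $\sigma$, restricted to $n_z\le M$. The restriction changes $M\langle K_z\rangle$ by at most $\langle n_z1_{n_z>M}\rangle$.

If a normalizing factor vanishes, take $K_z=0$. In both cases $K_z$ is a test operator, and

$$
D(\kappa)\le M\langle K_z\rangle+\langle n_z^2\rangle/M .
$$

Apply the Proposition to every translate of $\mathcal C$ and average over translations. With $|\mathcal C|\ge c|\Lambda|$ and Eq. (7), the left side of Eq. (12) is at most

$$
CM\left(\sqrt t+\varepsilon e^{C_1M/t}\right)+C/M .
$$

Put $L=\ln(1/\varepsilon)$, $M=\lceil L^{1/5}\rceil$ and $t=2C_1M/L$. For $L$ above a fixed threshold, $tM^2\le c$ and the bound is at most $CL^{-1/5}$. Below the threshold, Eq. (12) follows from $D(\rho_z)\le1$ and $D(\gamma_{\sigma,z})\le\langle n_z\rangle$. ∎

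### B. Time Reversal and the Condensate

**Corollary 1.** Along every equilibrium sequence, and for every $\ell$, the spatial average of the trace norm $\|\rho_z-\bar\rho_z\|_1$ tends to zero. Thus no bounded local observable that is odd under time reversal can order, whether uniformly or in a spatial pattern.

*Proof.* On the Fock space of the ball, let $h$ be the particle number plus the kinetic energy with Neumann boundary conditions. The spectral projection $\Pi$ onto $h\le E$ is real and has finite rank $r_E$. By Eq. (7), the spatial average of $\operatorname{Tr}\rho_z(1-\Pi)$ is at most $C/E$. Using $\|\rho-\Pi\rho\Pi\|_1\le2[\operatorname{Tr}\rho(1-\Pi)]^{1/2}$, we get

$$
\|\rho_z-\bar\rho_z\|_1\le4[\operatorname{Tr}\rho_z(1-\Pi)]^{1/2}+2\sqrt{r_E}\,D(\rho_z).
$$

Average over $z$, take the thermodynamic limit, and then let $E\to\infty$. ∎

Two points within distance $r$ both lie in $B(z,2r)$ for a set of centers $z$ whose volume is bounded below. The Theorem and Cauchy-Schwarz therefore give, for every fixed $r$ and every equilibrium sequence,

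$$
\frac1{|\Lambda|}\iint_{|x-y|<r}\operatorname{dist}\big(\gamma_\sigma(x,y),[0,\infty)\big)\,dx\,dy\to0 .\tag{17}
$$

**Corollary 2.** Suppose an equilibrium sequence has a bounded, lattice-periodic condensate wavefunction $\phi$. By this we mean that the mean of $|\gamma_\sigma(x,y)-\phi(x)\bar\phi(y)|$ over $|x-y|<r$ vanishes when first $|\Lambda|\to\infty$ and then $r\to\infty$. Then $\phi$ has constant phase.

*Proof.* By Eq. (17) and the triangle inequality, the mean of $\operatorname{dist}(\phi(x)\bar\phi(y),[0,\infty))$ vanishes in the same limit. By periodicity, that limit is the average with $x$ and $y$ ranging independently over a unit cell. So $\phi(x)\bar\phi(y)\ge0$ almost everywhere. ∎

### C. Time-of-Flight Images

An averaged image would look symmetric if each shot chose a twist of random sign. The next result excludes this possibility too. The link it uses between fluctuations and symmetry-breaking trial states follows an idea developed by Koma and Tasaki [18].

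**Corollary 3.** Let $f$ be real, odd, continuous and vanishing at infinity. Let $O=\sum_if(p_i)$, summed over the momenta of one species. Along every equilibrium sequence, $\langle O^2\rangle/|\Lambda|^2\to0$.

*Proof.* Suppose first that $f$ has a smooth, compactly supported Fourier transform. The kernel of $f(p)$ is then bounded, purely imaginary and of finite range. Only $\operatorname{Im}\gamma_\sigma$ contributes to $\langle O\rangle$, so Eq. (17) gives $\langle O\rangle/|\Lambda|\to0$. Uniform approximation extends this to all the stated $f$.

Now put $Y=O/(A|\Lambda|\sup|f|)$, so that $\|Y\|\le1$. Define

$$
J_\pm=\cos(\pi/4\mp Y/2),\qquad q_\pm=\langle J_\pm^2\rangle,\qquad\Gamma_\pm=J_\pm\Gamma J_\pm/q_\pm .
$$

Since $J_\pm^2=(1\pm\sin Y)/2$, both $q_\pm$ are bounded away from zero. Also

$$
q_+\Gamma_++q_-\Gamma_-=\tfrac12\left(e^{iY/2}\Gamma e^{-iY/2}+e^{-iY/2}\Gamma e^{iY/2}\right).
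$$

The entropy of this mixture is at least $S(\Gamma)$ and at most $\sum_\pm q_\pm S(\Gamma_\pm)+\ln2$.

Because $Y$ commutes with the kinetic energy, the energy of the mixture differs from $\langle H\rangle$ by at most $\|[Y,[Y,U]]\|/8$. Each of the at most $N^2$ terms of $U$ contributes at most $C/|\Lambda|^2$ to this double commutator. Hence

$$
\sum_\pm q_\pm\big(F[\Gamma_\pm]-F_0\big)\le\varepsilon|\Lambda|+C .
$$

Both $\Gamma_\pm$ are therefore equilibrium sequences. Applying the first paragraph to them gives

$$
\langle Y\sin Y\rangle=q_+\operatorname{Tr}\Gamma_+Y-q_-\operatorname{Tr}\Gamma_-Y\to0 .
$$

The inequality $Y\sin Y\ge(\sin1)Y^2$ completes the proof. ∎

Take $f(p)=g(p-\mathbf b)-g(p+\mathbf b)$, where $g$ is an even window describing the imaging resolution. Then $O$ is the difference of peak populations in Eq. (1), as measured in one ballistic expansion. If the peaks hold a nonzero fraction of the atoms at nonzero density, $OP$ tends to zero in probability.

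## V. Discussion

The absence of a twist found in Ref. [2] is an exact property of the many-body model. Neither fluctuations, stronger interactions, nor a first-order transition can produce an equilibrium twisted superfluid from Eq. (2). The same holds for twisted supersolids and for insulators that break time reversal. Within this model, an asymmetric image of a macroscopic gas requires a nonequilibrium state or a nonballistic expansion. This supports the explanation of the experiment given in Ref. [6].

The tight-binding models of Refs. [2, 4, 5] contain pair or counterflow hopping with positive off-diagonal matrix elements, and they may well have twisted ground states. However, Wannier functions map any state of such a model to a state of the continuum system. If its momentum distribution is macroscopically asymmetric, Corollary 3 shows that it lies above the true minimum by an extensive free energy. Wherever a truncation of Eq. (2) predicts such a phase, the omitted terms or bands must remove it. In particular, raising the scattering length in a static lattice, as proposed in Refs. [4, 6], does not produce an equilibrium twist for any interaction satisfying (A1) and (A2).

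The result has three limitations. First, it concerns equilibrium under a static Hamiltonian, so it does not restrict shaken lattices, spin-orbit coupling or metastable condensates in excited bands. Second, the potentials may be arbitrarily large but must be bounded, so strict hard cores are not covered. Some condition of this kind is needed, since a particle shared between identical wells separated by an infinite wall can take any relative phase at no cost. Third, Eq. (12) is uniform in the volume but is not a practical numerical estimate for a finite cloud. A small uniform boost produces a twist of order $\sqrt\varepsilon$, and it remains open whether the logarithmic bound can be improved to that rate.
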